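# Chen–Khovanov spectra: a short proof by winding numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson, Lipshitz and Sarkar lifted the platform algebras and tangle bimodules of Chen–Khovanov and Stroppel to spectra. They proved that the lifts are tangle invariants, that they glue by tensor product, and that their topological Hochschild homology is the annular Khovanov spectrum. We give a short proof of all these statements, including the construction of the lifts. It needs neither divided cobordisms nor the Beliakova–Putyra–Wehrli theorem.

## 1. Introduction

Call a pair $\mathbf k=(k_1,k_2)$ of nonnegative integers *admissible for $n$* if $k_1+k_2-n$ is even and nonnegative. Chen–Khovanov [CK] and Stroppel [St] defined platform algebras $A_n^{\mathbf k}$, and complexes of bimodules $C_T^{\mathbf h;\mathbf k}$ for tangle diagrams $T$. Lawson, Lipshitz and Sarkar defined graded spectral categories $\mathscr A_n^{\mathbf k}$ and bimodules $\mathscr X_T^{\mathbf h;\mathbf k}$, and proved the following.

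**Theorem** ([LLS4, Theorems 3, 4, 5 and 8]). *Let $T$ and $T'$ be composable oriented $(m,n)$- and $(n,n')$-tangle diagrams. Let $\mathbf h,\mathbf k,\mathbf l$ be admissible for $m,n,n'$, with $h_1-h_2=k_1-k_2=l_1-l_2$.*

**(a)** *There are compatible quasi-isomorphisms $C_*\mathscr A_n^{\mathbf k}\simeq A_n^{\mathbf k}$ of algebras and $C_*\mathscr X_T^{\mathbf h;\mathbf k}\simeq C_T^{\mathbf h;\mathbf k}$ of bimodules.*

**(b)** *Up to equivalence, the bimodule $\mathscr X_T^{\mathbf h;\mathbf k}$ is an isotopy invariant of $T$.*

**(c)** *There is an equivalence of bimodules $\mathscr X_T^{\mathbf h;\mathbf k}\otimes^{\mathbb L}_{\mathscr A_n^{\mathbf k}}\mathscr X_{T'}^{\mathbf k;\mathbf l}\simeq\mathscr X_{TT'}^{\mathbf h;\mathbf l}$.*

**(d)** *If $m=n$, then $\operatorname{THH}(\mathscr A_n^{\mathbf k};\mathscr X_T^{\mathbf k;\mathbf k})\simeq\mathscr{AX}_{[T]}^{\,k_1-k_2}\{k_1-k_2\}$.*

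Here $\mathscr{AX}^j_{[T]}$ is the annular Khovanov spectrum of the annular closure $[T]$ in winding grading $j$, and braces shift the quantum grading.

**Earlier proofs.** To my knowledge the simplest existing proof is the original one.

- It starts from the spectral arc algebras of [LLS3], built using divided cobordisms and the Hu–Kriz–Kriz functor [HKK]. Dranowski–Guo–Lauda–Manion [DGLM] streamlined this step with canonical embedded cobordisms called frames.
- It passes to the platform quotient by separate case analyses for the product, the differential, the gluing map and the annular closure.
- It proves (b) with the six-crossing braid-like Reidemeister III move, and (c) by a projectivity argument.
- For (d) it uses an annular divided cobordism category, an induction on the number of strands, and the theorem of Beliakova–Putyra–Wehrli [BPW, Theorem C], which is the homological form of (d).

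Akhmechet–Gerhardt–Willis [AGW] recently extended that proof of (d) to quantum THH.

**What is new.** Only the proof is new. It makes four simplifications.

1. One short lemma about ordering surgeries (Lemma 3) replaces the cobordism categories, both planar and annular.
2. One inequality (Lemma 1) replaces all four case analyses.
3. One calculation (Proposition 7) proves both (c) and (d). The homological form of (d) becomes a consequence rather than an input.
4. Reidemeister III is proved on the three-crossing cube.

**Borrowed ideas.** Lemma 1 is Roberts's annular filtration [Ro]. See [GW] for its description by orientations and [Wi] for several punctures. The description of the platform basis by orientations, its triangularity and the standard modules are due to Brundan–Stroppel [BS1, BS2]. Lemma 6 is the usual orthogonality in a highest weight category [CPS]. Lemma 3 extends [LLS1, Proposition 4.3] from unordered to partially ordered surgeries. The cancellations in §5 are the classical ones [BN]. All of these are proved below.

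**What is assumed.** We use two facts, (L) and (K), stated in §3. They underlie the Khovanov spectrum of a link and do not involve tangles or platforms. We also use Tits's word theorem for the symmetric group and standard homotopy theory. To identify our objects with those of [LLS4], we use one comparison from [LLS2], stated in §3.3. We work in the $\infty$-category of graded spectra, so all tensor products, limits and colimits of spectra are derived.

## 2. Winding numbers

A *state* of a closed 1-manifold $Z\subset\mathbb R^2$ is an orientation of $Z$. We identify states with Khovanov generators: counterclockwise circles are labelled $1$ and clockwise circles $X$. Give these circles the signs $+1$ and $-1$.

The sum of the signs in a state $x$ is its rotation number $\operatorname{rot}(x)$. The sum over the circles enclosing a point $p$ is its winding number $w_x(p)$.

A *band* is an embedded rectangle $D$ that meets $Z$ in exactly two opposite sides. Surgery replaces these by the other two sides. For states $x$ before and $y$ after surgery, write $x\to y$ if they agree on the circles missing $D$ and
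$$\operatorname{rot}(y)=\operatorname{rot}(x)-1 .$$
Khovanov's merge and split maps for $\mathbb Z[X]/(X^2)$ are both given by $x\mapsto\sum_{x\to y}y$.

**Lemma 1.** *If $x\to y$ and $p\notin Z\cup D$, then $w_y(p)\le w_x(p)$.*

*Proof.* Three circles take part in the surgery. Take the signs of the outgoing ones and the negated signs of the incoming ones. These three numbers sum to $-1$, so they are $-1,-1,+1$. The three circles sum to $\partial D$ modulo 2, so either none or two of them enclose $p$. Thus $w_y(p)-w_x(p)$ is the sum of none or two of the three numbers. ∎

For now fix one $\mathbf k$ admissible for all the boundaries that occur. The general case reduces to this in §3.3.

Tangles run from left to right, and $1_n$ is the identity tangle, of width zero. Let $\overline T$ be $T$ with $k_1$ *lower* strands added below and $k_2$ *upper* strands added above. Their ends form four *platforms*.

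Let $B_n$ be the set of crossingless matchings of $k_1+n+k_2$ points that match no two of the first $k_1$ points and no two of the last $k_2$. Draw $a\in B_n$ with semicircles on the left, and write $\hat a$ for its mirror image. For flat $T$, $a\in B_m$ and $b\in B_n$, call $a\overline T\hat b$ a *block*. Deleting the added strands from a block leaves circles and *platform arcs*.

Call a state of a block *good* if all lower strands point right and all upper strands point left. Mark a point $p$ just above the lower strands and a point $q$ just below the upper strands. Counting crossings with vertical rays gives
$$w_x(p)\le k_1,\qquad w_x(q)\le k_2,\qquad\text{with equality in both if and only if $x$ is good.}\tag{1}$$

**Lemma 2.** *For a state of a block, the following are equivalent.*

1. *It is good.*
2. *All circles through added strands are labelled $1$, and each contains at most one lower and at most one upper strand.*
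3. *All circles through added strands are labelled $1$, and no platform arc has both ends on one platform.*

*Proof.* If $w_x(p)=k_1$, then at least $k_1$ counterclockwise circles enclose $p$. Each contains a lower strand, so every lower strand lies on its own counterclockwise circle. Conversely, a counterclockwise circle with exactly one lower strand encloses $p$ and traverses that strand rightwards. The same holds at $q$. Hence conditions 1 and 2 are equivalent. Clearly 2 implies 3.

Assume 3. The platform arcs lie in a disc with the four platforms on its boundary. Each pair of opposite platforms carries $k_1+k_2$ endpoints, and an arc between adjacent platforms uses one endpoint from each pair. So equally many arcs run along the two diagonals. Arcs along different diagonals would cross, so there are none. The arcs therefore form four nested families, one at each corner. If $c$ arcs join the two right platforms, then $c$ join the two left ones. Thus the outermost $c$ lower strands close up in pairs with the outermost $c$ upper strands, and every other added strand closes up on itself. This gives 2. ∎

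The platform algebras and bimodules are defined from Khovanov's [Kh] by setting to zero the states that fail 2 or 3. So the bimodule $M_T$ of a flat tangle has as basis the good states of all blocks $a\overline T\hat b$, and $A_n=M_{1_n}$. All surgery maps descend to these quotients: by Lemma 1 and (1), a state that is not good never becomes good.

## 3. The construction

### 3.1. Histories

We use the following fact from the construction of the Khovanov spectrum ([LS, §5], [LLS1, Proposition 6.1]).

> **(L)** Take two disjoint bands, and states $x$ before and $x''$ after both surgeries. The number of $x'$ with $x\to x'\to x''$ is the same for the two orders of surgery. It is at most one unless the bands form a *ladybug*, meaning that their feet alternate along one circle. For a ladybug there is a preferred bijection between the two sets of $x'$, which depends only on that circle and its two bands and is invariant under isotopy. So in all cases there is a bijection, called the *swap*. For three disjoint bands, the six swaps around the hexagon of orders compose to the identity.

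A *band system* on $Z$ is a finite poset $P$ of rectangles such that incomparable rectangles are disjoint, and such that the rectangles can be used successively as bands in the order of any linear extension $\ell$ of $P$. Let $H_\ell$ be the set of *histories* $x_0\to x_1\to\dots\to x_{|P|}$ in that order. Exchanging two consecutive incomparable bands gives a swap $H_\ell\to H_{\ell'}$, which fixes the first and last states.

**Lemma 3.** *The swaps identify all the sets $H_\ell$ canonically with a single set $H(P)$.*

*Proof.* Any two linear extensions are joined by such exchanges. A closed loop of exchanges is a word in adjacent transpositions that is trivial in the symmetric group. By Tits's theorem [BB, Theorem 3.3.1], such a word reduces to the empty word by distant commutations, braid moves and deletions of $ss$, with no insertions.

None of these moves makes a new pair of bands pass each other, so we stay among linear extensions. Commutations and deletions plainly preserve the composite bijection. A braid move involves three pairwise incomparable, hence disjoint, bands, so it preserves the bijection by (L). ∎

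We regard $H(P)$ as a span from initial states to final states. It has three properties.

- **Cutting.** For a down-closed subset $I\subset P$, the span $H(P)$ is the composite of $H(I)$ and $H(P\setminus I)$: use a linear extension that starts with $I$. This is associative, since one linear extension can be adapted to any chain of such subsets.
- **Isotopy.** Histories and swaps are unchanged by isotopy of the diagram.
- **Products.** For diagrams in disjoint discs, $H(P\sqcup P')=H(P)\times H(P')$, compatibly with cutting and with permuting factors. Indeed, bands in different discs never form a ladybug, so the swaps between them are forced.

### 3.2. Rows of blocks

Suppose $T$ has $N$ crossings, of which $N_+$ are positive and $N_-$ negative. Let $T_v$ be its resolution at $v\in\{0,1\}^N$.

Let $\mathcal W$ be the multicategory with objects $(a,T,v,b)$ and one multimorphism
$$(a_0,T_1,v_1,a_1),\dots,(a_{r-1},T_r,v_r,a_r)\longrightarrow(a_0,T_1\cdots T_r,v,a_r)\tag{2}$$
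for each $v\ge(v_1,\dots,v_r)$. For $r=0$ this means a unit with target $(a,1_n,a)$.

Let $\mathcal B$ be the Burnside category of finite graded sets, spans, and bijections of spans. It is a symmetric monoidal $(2,1)$-category. So a multifunctor $\Phi\colon\mathcal W\to\mathcal B$ consists of sets, spans, and associative and unital bijections for composites.

**Sets.** Let $\Phi(a,T,v,b)$ be the set of good states of $a\overline{T_v}\hat b$. For $b\in B_n$, grade it by
$$\deg x=-\operatorname{rot}(x)+\tfrac12(n+k_1+k_2)-|v|-N_++2N_- .\tag{3}$$

**Spans.** Draw the input blocks of (2) in a row. In each gap $\hat a_i\,a_i$, every semicircle faces its mirror image. The region between the two, bounded above and below by horizontal segments, is a rectangle. Order the rectangles in each gap by nesting, outer semicircles first. Add one band, incomparable with the rest, at each crossing whose resolution changes.

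This is a band system, and surgery yields the output block. Send (2) to the span of histories whose first and last states are good. Each surgery lowers $\operatorname{rot}$ by one, so the span preserves (3).

**Composition.** In such a history, the winding number at each marked point is the same at the start and at the end. By Lemma 1 it is constant. By (1), the state of any intermediate row is therefore good. Cutting and products now give associative bijections for composites.

**Units.** Send the unit to the state $e_a$ of $a\hat a$ with all circles labelled $1$. Suppose we insert consecutive blocks in the state $e_a$ into a row. Each arc of $a$ then has a chain of parallel bands where the shorter row has one band (or none, at an end of the row).

In any history, every band of this chain except the last one performed (every band, at an end) merges an inserted circle labelled $1$ into a neighbour. Such a step has exactly one outcome and belongs to no ladybug. Erasing these circles and omitting these steps is therefore a bijection onto the histories of the shorter row, and it commutes with swaps. By its description, it also commutes with cutting and with removing the inserted blocks in stages. This is the unit coherence, and it completes the definition of $\Phi$.

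### 3.3. Passing to spectra

> **(K)** There is a symmetric monoidal functor $K$ from spans of finite sets to spectra that preserves finite sums, and it is unique up to equivalence [Ha, Theorem 1.1 and §5]. Thus $K(S)\simeq\bigvee_S\mathbb S$, and a span acts on $H_0$ by its matrix of cardinalities. The model used in [LLS3, LLS4] is the Elmendorf–Mandell $K$-theory [EM] of finite sets over $S$.

Apply $K$ to $\Phi$, degree by degree. The identity tangles give spectral categories $\mathscr A_n$ with object sets $B_n$. Each $T$ gives a cube $v\mapsto\mathscr M_{T,v}$ of bimodules. Writing tcof for the total cofibre, put
$$\mathscr X_T=\Sigma^{-N_+}\operatorname{tcof}_v\mathscr M_{T,v}.$$
The multimorphisms (2) also augment the two-sided bar construction. This gives bimodule maps, natural in $(v,v')$,
$$\mathscr M_{T,v}\otimes_{\mathscr A_n}\mathscr M_{T',v'}\longrightarrow\mathscr M_{TT',(v,v')}.\tag{4}$$

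**These are the objects of [LLS4].** There the multimorphism (2) is sent to the value of the Hu–Kriz–Kriz 2-functor on the cobordism traced by these same surgeries. Associativity is induced by exchanging the heights of distant saddles. The 2-functor sends a single saddle to the relation $\to$, and an exchange of two saddles to the swap of (L) [LLS2, §8]. Cutting the cobordism into single saddles therefore identifies its span with $H(P)$, compatibly with composition. The unit bijections are forced. By Lemma 2 the same states are retained, so the two multifunctors are isomorphic. The strict models of [LLS4] are rectifications of $K\Phi$, and hence equivalent to ours.

**Changing the platforms.** Replace $\mathbf k$ by $\mathbf k+(1,1)$. There are now more than $n$ platform points, so every matching has an arc between the two platforms. Consequently it matches the first point to the last.

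Each block thus gains one outer circle, labelled $1$ in every good state. The new bands in a row merely merge these circles, so $\Phi$ is unchanged. The bimodules with $\mathbf h\ne\mathbf k$ are defined by adding such outer arcs on the smaller side. It therefore suffices to prove the theorem for $\mathbf h=\mathbf k=\mathbf l$.

**Proof of (a).** The symmetric monoidal functor $C_*K$ takes values in complexes whose homology is free and concentrated in degree zero. In the derived $\infty$-category these form the ordinary category of free abelian groups. Hence $C_*K\Phi$ is equivalent, as a multifunctor, to $H_0K\Phi$. The latter counts histories between good states, so by §2 it is the platform algebra with its cubes of bimodules. Taking total cofibres proves (a). ∎

### 3.4. Necklaces of blocks

Let $T$ be an $(n,n)$-tangle. Place the blocks
$$a_r\overline{T_v}\hat a_0,\quad a_0\hat a_1,\quad\dots,\quad a_{r-1}\hat a_r$$
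clockwise around a point $z$, with the lower strands innermost. There are gaps numbered $0,\dots,r$, each with its bands. Closing all the gaps yields the annular closure $[\overline{T_v}]$. Call a state of this closure *good* if
$$w(p)=k_1,\qquad w(q)=k_2,\qquad w(z)=0.\tag{5}$$
Grade these states by (3), omitting the term $\frac12(n+k_1+k_2)$.

While a gap remains open, the blocks lie in disjoint discs missing $z$, so $w(z)=0$ automatically. Lemma 1 therefore shows again that a history with good ends cuts into histories with good ends.

Let an order-preserving injection $[s]\to[r]$, where $s\ge-1$, act by closing the gaps outside its image. Taking the disjoint union over all $a_i$, we obtain a cube of augmented semisimplicial objects of $\mathcal B$. By the product property, its part in degrees $r\ge0$ is the cyclic bar construction.

In degree $-1$, condition (5) says that the $k_1$ inner circles are labelled $X$, the $k_2$ outer circles are labelled $1$, and the remaining state of $[T_v]$ winds $k_1-k_2$ times around $z$. The added circles contribute $k_1-k_2$ to the quantum degree.

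Applying $K$ and realizing gives maps, natural in $v$,
$$\operatorname{THH}(\mathscr A_n;\mathscr M_{T,v})\longrightarrow K\big(\text{good states of }[\overline{T_v}]\big).\tag{6}$$
Applying $\Sigma^{-N_+}\operatorname{tcof}_v$ to the right side gives $\mathscr{AX}^{\,k_1-k_2}_{[T]}\{k_1-k_2\}$, by the definition of that spectrum.

## 4. Gluing and Hochschild homology

Until the last paragraph of this section all tangles are flat, and quantum gradings are suppressed.

For an orientation $o$ of $\overline T$, define a function $w_o$ on the complement of $\overline T$ in its vertical strip. Its value at a point is the number of rightward minus leftward crossings of the ray below that point.

Let $O(T)$ be the set of orientations whose lower strands point right, whose upper strands point left, and for which $w_o=0$ at the top. Order $O(T)$ by pointwise comparison of the functions $w_o$. Elements of $\Lambda_n=O(1_n)$ are called *weights*. Each $o\in O(T)$ restricts to a left weight $s(o)$ and a right weight $t(o)$.

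A good state of $a\overline T\hat b$ is determined by its restriction $o\in O(T)$, and its winding number on the strip is $w_o$. We write it as $(a,o,b)$. It exists exactly when $a$ is *compatible* with $s(o)$ and $b$ with $t(o)$, meaning that each arc joins oppositely directed points. Likewise, the good states of $[\overline T]$ are the $o\in O(T)$ with $s(o)=t(o)$.

Orienting every semicircle of $a\in B_n$ counterclockwise gives a weight, and this is a bijection $B_n\to\Lambda_n$. Indeed, for any weight $\lambda$, the function $w_\lambda$ passes from $k_1$ to $k_2$ in the $n$ middle steps. There it stays at least $\frac12(k_1+k_2-n)\ge0$. So $\lambda$ is a balanced sequence of brackets and comes from a unique matching.

We identify $B_n$ with $\Lambda_n$, so that $e_\lambda=(\lambda,\lambda,\lambda)$. The function $w_a$ counts the arcs of $a$ passing a given height. For $\lambda$ compatible with $a$, the function $w_\lambda$ counts the same arcs with signs. Hence
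$$a\text{ compatible with }\lambda\quad\Longrightarrow\quad\lambda\le a.\tag{7}$$

Write $\operatorname{tr}$ for the linear map that closes the only gap of a one-block necklace and keeps the good states.

**Lemma 4.**

1. *Every term $(a,u,c)$ of the product $(a,o,b)(b,o',c)\in M_{TT'}$ satisfies $u|_T\le o$ and $u|_{T'}\le o'$. Every term $u$ of $\operatorname{tr}(b,o,b)$ satisfies $u\le o$.*
2. *If $t(o)=b=s(o')$, then $(a,oo',c)$ occurs in that product with coefficient one. If $t(o)=b=s(o)$, then $o$ occurs in $\operatorname{tr}(b,o,b)$ with coefficient one.*

*Proof.* Part 1 is Lemma 1. In part 2, all semicircles in the gap turn counterclockwise. Perform each surgery keeping the orientation outside the band. This removes two counterclockwise half-turns and so lowers $\operatorname{rot}$ by one. We thus get a history ending in the stated term.

Any history ending in that term has constant winding numbers on the strips, by Lemma 1. So it has constant orientations there. Every intermediate circle meets a strip, so the history is unique. ∎

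Put $A=A_n$. By (7), the basis elements $(a,\nu,\lambda)$ of $Ae_\lambda$ have $\nu\le\lambda$. Those with $\nu<\lambda$ span a submodule, by Lemma 4. Let $V_\lambda$ be the quotient; it has basis $(a,\lambda,\lambda)$. Define the right module $V^\lambda$, with basis $(\lambda,\lambda,b)$, symmetrically.

**Lemma 5.** *The bimodule $M_T$ has a filtration with one subquotient $V_{s(o)}\otimes V^{t(o)}$ for each $o\in O(T)$. The product basis of this subquotient is represented by the states $(a,o,b)$.*

*Proof.* Refine the order on $O(T)$ to a total order and filter the basis accordingly. By Lemma 4(1), this is a filtration by sub-bimodules. Fix $o$, and put $\lambda=s(o)$ and $\mu=t(o)$. Consider the bimodule map
$$A_me_\lambda\otimes e_\mu A_n\longrightarrow\operatorname{gr}_oM_T,\qquad x\otimes y\longmapsto x\,(\lambda,o,\mu)\,y .$$
If $x$ has weight $\nu<\lambda$, then every term of the product has left weight at most $\nu$, so it vanishes in $\operatorname{gr}_oM_T$. The same holds for $y$. The map therefore factors through $V_\lambda\otimes V^\mu$. By Lemma 4(2), applied twice, it sends $(a,\lambda,\lambda)\otimes(\mu,\mu,b)$ to $(a,o,b)$. So it takes a basis to a basis. ∎

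**Lemma 6.** *The complex $V^\mu\otimes_A^{\mathbb L}V_\lambda$ is acyclic if $\mu\ne\lambda$. If $\mu=\lambda$, its homology is $\mathbb Z$ in degree zero, generated by $e_\lambda\otimes e_\lambda$.*

*Proof.* By left–right symmetry we may assume $\mu\not<\lambda$. We induct on $\lambda$. By Lemma 5 for $T=1_n$, the kernel of $Ae_\lambda\to V_\lambda$ is filtered by modules $V_\nu$ with $\nu<\lambda$. For these we have $\mu\not\le\nu$, so $V^\mu\otimes_A^{\mathbb L}V_\nu\simeq0$ by induction. Therefore
$$V^\mu\otimes_A^{\mathbb L}V_\lambda\simeq V^\mu\otimes_A^{\mathbb L}Ae_\lambda=V^\mu e_\lambda .$$
By (7), this vanishes unless $\mu=\lambda$. In that case it is $\mathbb Ze_\lambda$. ∎

**Proposition 7.** *The maps*
$$M_T\otimes_A^{\mathbb L}M_{T'}\longrightarrow M_{TT'}\qquad\text{and, if }m=n,\qquad \operatorname{HH}(A;M_T)\xrightarrow{\ \operatorname{tr}\ }\mathbb Z\{\text{good states of }[\overline T]\}$$
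*are quasi-isomorphisms, where $\operatorname{HH}$ denotes the Hochschild complex.*

*Proof.* Filter the sources using Lemma 5. The subquotients are, respectively,
$$V_{s(o)}\otimes\big(V^{t(o)}\otimes_A^{\mathbb L}V_{s(o')}\big)\otimes V^{t(o')}$$
and
$$\operatorname{HH}\big(A;V_{s(o)}\otimes V^{t(o)}\big)=V^{t(o)}\otimes_A^{\mathbb L}V_{s(o)}.$$
By Lemma 6, the homology of each source is free and concentrated in degree zero. The first has basis $(a,o,b)\otimes(b,o',c)$ with $t(o)=b=s(o')$. The second has basis $(b,o,b)$ with $t(o)=b=s(o)$.

These correspond bijectively to the basis elements $(a,oo',c)$ and $o$ of the targets. By Lemma 4, both maps are unitriangular in these bases. ∎

**Proof of (c) and (d).** The maps (4) and (6) are maps of connective spectra. Chains commute with smash products and colimits, so by the proof of (a) they induce the maps of Proposition 7. By Whitehead's theorem they are equivalences. Tensor products and THH commute with total cofibres in the bimodule variables. Taking total cofibres and desuspending gives (c) and (d). ∎

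## 5. Reidemeister moves

**Proof of (b).** The construction is unchanged by planar isotopy and by reordering crossings. So fix a disc in which a Reidemeister move takes place. For a crossingless picture $F$ in the disc, let $\langle F\rangle$ be the cube of bimodules in $\mathcal B$ obtained by resolving the crossings outside.

A closed circle in the disc meets no outside band, and its label does not affect goodness. Hence
$$\langle F\sqcup\bigcirc\rangle=\langle F\rangle_1\sqcup\langle F\rangle_X,$$
where both summands are copies of $\langle F\rangle$.

Merging the circle into a strand restricts to the identity $\langle F\rangle_1\to\langle F\rangle$. Splitting it off has the identity as its component $\langle F\rangle\to\langle F\rangle_X$. On states both claims follow from the definition of $\to$. The coherence bijections are forced, because such a band forms no ladybug with an outside band. Call these two maps *identity edges*.

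A set of states closed under all the spans gives a subdiagram, and its complement gives a quotient diagram. The functor $K$ turns these into a cofibre sequence. If either one consists of a single identity edge, its total cofibre vanishes, and we may *cancel* it.

**Move I.** A positive kink gives $\langle F\sqcup\bigcirc\rangle\to\langle F\rangle$. Cancelling the subdiagram $\langle F\rangle_1\to\langle F\rangle$ leaves $\langle F\rangle_X$ at $v=0$.

A negative kink gives $\langle F\rangle\to\langle F\sqcup\bigcirc\rangle$. Cancelling the quotient $\langle F\rangle\to\langle F\rangle_X$ leaves $\langle F\rangle_1$ at $v=1$.

**Move II.** Let $I$ be the identity picture and $U$ the cap–cup picture. The resolutions at $00,10,01,11$ are $U$, $U\sqcup\bigcirc$, $I$, $U$. Cancel the subdiagram $\langle U\rangle_1\to\langle U\rangle$ on the edge $10\to11$. Then cancel the quotient $\langle U\rangle\to\langle U\rangle_X$ on the edge $00\to10$. This leaves $\langle I\rangle$ at $01$.

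To check gradings, count only crossings in the disc. The surviving vertex is shifted by $N_--|v|$ homologically and by $2N_--N_+-|v|$ in quantum degree. A circle labelled $1$ or $X$ adds $-1$ or $+1$ to the latter. In all three cases both totals are zero.

**Move III.** Let $\sigma_i$ be the crossing with 0-resolution $I$ and 1-resolution $U_i$. Given move II, it suffices to compare $\sigma_1\sigma_2\sigma_1$ with $\sigma_2\sigma_1\sigma_2$, with any orientations. The numbers $N_\pm$ agree on the two sides.

Let $Q$ be the poset
$$I\ <\ U_1,\,U_2\ <\ U_1U_2,\,U_2U_1\ <\ \infty ,$$
which is the Bruhat order of $S_3$. Define a diagram $G$ on $Q$ by gluing the squares of resolutions of $\sigma_1\sigma_2$ and $\sigma_2\sigma_1$ along their common edges $\langle I\rangle\to\langle U_1\rangle$ and $\langle I\rangle\to\langle U_2\rangle$. Put $G(\infty)=\varnothing$, the zero object. The definition of $G$ is symmetric in the indices 1 and 2.

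In the cube of $\sigma_1\sigma_2\sigma_1$, the resolution at $101$ is $U_1\sqcup\bigcirc$, and the edge $101\to111$ merges the circle. Cancel that identity edge. The resulting cube $E$ has $E(111)=\varnothing$, so it is determined by its three faces at $000$:

- The face $(*,*,0)$ is the square of $\sigma_1\sigma_2$.
- The face $(0,*,*)$ is the square of $\sigma_2\sigma_1$.
- In the face $(*,0,*)$, both initial edges are the saddle $\langle I\rangle\to\langle U_1\rangle$, and both final edges are identity edges. The bijection filling this face is the identity, because a single saddle has at most one history between given states.

Thus $E\cong\pi^*G$, where $\pi\colon\{0,1\}^3\to Q$ sends $100,001,101$ to $U_1$, sends $111$ to $\infty$, and sends each other vertex to its resolution.

For $g\ne I$, the poset $\{v\ne000:\pi(v)\le g\}$ is contractible. For $g=U_1$, $U_2$ or $\infty$ it has a greatest element. For $g=U_1U_2$ it is the zigzag
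$$001<101>100<110>010,$$
and for $g=U_2U_1$ it is the same zigzag with the words reversed.

By the cofinality theorem [Lu, Theorem 4.1.3.1], this contractibility implies that $\lim_{v\ne000}KE\simeq\lim_{Q\setminus\{I\}}KG$. Hence the total cofibre of $KE$ in these three directions is
$$\Sigma^3\operatorname{fib}\Big(KG(I)\longrightarrow\lim_{Q\setminus\{I\}}KG\Big).$$
Exchanging the indices gives the same expression for $\sigma_2\sigma_1\sigma_2$. Taking the total cofibre over the outside crossings proves (b), and completes the proof of the theorem. ∎
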